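\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}

\title{A short proof of blow-up for the semilinear wave equation
in the Einstein-de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galstian and Yagdjian proved that, for $1<p<p_{cr}(n)$, arbitrarily small smooth data
can produce blow-up for the semilinear wave equation in the Einstein-de~Sitter spacetime.
We obtain the finite lifespan from Jensen's inequality and one ordinary differential
inequality, by spreading the data over a ball comparable to the particle horizon.
The argument works in the larger range $1<p<1+12/n$. For the same data we also
construct the solution up to a time at which its spatial integral tends to infinity.

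\medskip
\noindent {\it Keywords:} Einstein-de~Sitter spacetime; Semilinear wave equation;
Blow-up; Scaling

\medskip
\noindent Mathematics Subject Classification 2020: 35B44; 35L71; 35Q05; 83F05
\end{abstract}

\section{Introduction}

A massless scalar field with a power self-interaction obeys a semilinear covariant wave
equation. The Einstein-de~Sitter spacetime has the scale factor $t^{2/3}$, so the
coefficients of that equation are singular at $t=0$ and the initial conditions have to
carry weights. Such conditions were introduced for the linear equation in \cite{GKY}.
They led Galstian and Yagdjian \cite{GY} to the problem
\begin{equation}
\label{P0}
\begin{cases}
\psi_{tt}-t^{-4/3}A\psi+2t^{-1}\psi_t=|\psi|^p, & t>0,\ x\in\R^n,\\[2pt]
\displaystyle\lim_{t\to0^+}t\psi=\varphi_0 & \mbox{in } H^1(\R^n),\\[2pt]
\displaystyle\lim_{t\to0^+}\big(t\psi_t+\psi+3t^{-1/3}A\varphi_0\big)=\varphi_1
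& \mbox{in } L^2(\R^n).
\end{cases}
\end{equation}
Throughout the paper $A$ is an elliptic operator
\begin{equation}
\label{A}
Au=\frac1{a(x)}\sum_{i,j=1}^n\partial_{x_i}\big(a_{ij}(x)\partial_{x_j}u\big),
\qquad a\ge a_0>0,\quad a_{ij}=a_{ji},
\end{equation}
with smooth real coefficients, such that $a=1$ and $a_{ij}=c\,\delta_{ij}$ for
$|x|\ge R_A$, where $c>0$.

By a solution on $(0,T)$ we mean a function $\psi\in C((0,T);H^1(\R^n))$, with $|\psi|^p$
locally integrable, that satisfies the equation in the sense of distributions and attains
the data. Put $\phi(t)=3t^{1/3}$ and fix any $\sigma\ge\sqrt c$. A solution has
{\it finite propagation speed} if $\psi(\cdot,t)$ vanishes at distance greater than
$\sigma\phi(t)$ from the supports of the data.\footnote{In \cite{GY} the speed is written
as the maximum $s_A$ of the principal symbol for $|\xi|=1$; the characteristic speed is
$\sqrt{s_A}\ge\sqrt c$. Since $\sigma$ may be as large as we like, part (i) of
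Theorem~\ref{T1} covers both conventions. The solution in part (ii) propagates with the
speed $\sqrt c$.}

The main result of \cite{GY}, Theorem~1.1 there, asserts that some $C_0^\infty$ data,
arbitrarily small in a prescribed Sobolev norm, lead to blow-up whenever
\[
1<p<p_{cr}(n):=\max\Big\{p_0(n),\,1+\frac6n\Big\}.
\]
Here $p_0(n)$ is the positive root of $(n+3)p^2-(n+13)p-2$. At $p=1+12/n$ this polynomial
equals $60/n+432/n^2>0$. Hence $p_{cr}(n)<1+12/n$, and that result is contained in the
following theorem.

\begin{theorem}
\label{T1}
Let $1<p<1+\frac{12}{n}$. For every $\varepsilon>0$ and $s\in\R$ there are
$\varphi_0,\varphi_1\in C_0^\infty(\R^n)$ with
\begin{equation}
\label{small}
\|\varphi_0\|_{H^s(\R^n)}+\|\varphi_1\|_{H^s(\R^n)}<\varepsilon,
\end{equation}
and times $0<T_*<T<\infty$, with the following properties.

{\rm (i)} Every solution of (\ref{P0}) with finite propagation speed has a finite
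lifespan: no such solution exists on $(0,T)$.

{\rm (ii)} The problem (\ref{P0}) has a nonnegative solution
$\psi\in C((0,T_*);H^1)\cap C^1((0,T_*);L^2)$ with finite propagation speed, and
\begin{equation}
\label{limit}
\lim_{t\nearrow T_*}\int_{\R^n}a(x)\psi(x,t)\,dx=\infty .
\end{equation}
\end{theorem}

Part (i) is the conclusion that \cite{GY} draws from Kato's lemma, and our proof of it
takes less than a page. The limit (\ref{limit}) is also asserted in \cite{GY}. A
differential inequality alone does not give it, because the solution might break down
before the integral diverges. Part (ii) settles this point.

Since $|\psi|^{p-1}\psi=|\psi|^p$ for $\psi\ge0$, we also have the next statement.

\begin{corollary}
Theorem~\ref{T1} holds for the nonlinearity $|\psi|^{p-1}\psi$ if part {\rm (i)} is
restricted to nonnegative solutions.
\end{corollary}

The second problem studied in \cite{GY} has a general expansion rate $k\in(0,1)$ and data
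at a regular time:
\begin{equation}
\label{P1}
\begin{cases}
\psi_{tt}-t^{-2k}A\psi+2t^{-1}\psi_t=|\psi|^p, & t>1,\ x\in\R^n,\\
\psi(x,1)=\varphi_0(x),\quad \psi_t(x,1)=\varphi_1(x), & x\in\R^n.
\end{cases}
\end{equation}
For it we put $\phi(t)=t^{1-k}/(1-k)$, and the distance in the definition of finite
propagation speed becomes $\sigma(\phi(t)-\phi(1))$.

\begin{theorem}
\label{T2}
Let $0<k<1$ and $1<p<1+\frac{4}{n(1-k)}$. Then the conclusions of Theorem~\ref{T1} hold
for the problem (\ref{P1}), with the intervals $[1,T)$ and $[1,T_*)$ in place of $(0,T)$
and $(0,T_*)$.
\end{theorem}

This contains \cite[Theorem~1.3]{GY}. Indeed, with $d=n(1-k)$, that theorem requires $p$
to be less than $1+2/d$ or less than the positive root of $(d+1)p^2-(d+3+2k)p-2(1-k)$.
At $p=1+4/d$ the polynomial equals $(12-8k)/d+16/d^2>0$.

\medskip
\noindent{\bf Example.} Let $n=3$. In the matter dominated universe, $k=2/3$, the range
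$1<p<3$ of \cite{GY} becomes $1<p<5$, which includes the cubic equation of the
$\varphi^4$ model. In the radiation dominated universe, $k=1/2$, the range $1<p<7/3$
becomes $1<p<11/3$.
\medskip

The proof in \cite{GY} follows Yordanov and Zhang \cite{YZ}. It uses an exponentially
growing eigenfunction of $A$, a special solution of the linear equation, a lower bound
for a second functional, and Kato's lemma \cite{Kato}. For $A=\Delta$, Palmieri
\cite{Pal1,Pal2} treated the critical powers and general damping, and estimated the
lifespan, by means of Bessel functions and iteration. Related results are due to Tsutaya
and Wakasugi \cite{TW} and, for data at the singular time, to Fan, Lai and Takamura
\cite{FLT}. These methods apply to small multiples of a fixed profile. That is more than
the two theorems of \cite{GY} state, and we do not reprove it. We use the freedom, which
those theorems leave, to let the support depend on $\varepsilon$. Accordingly, we make no
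claim about the critical exponent for data with a fixed support.

The idea is as follows. A spatially constant solution of size $T^{-2/(p-1)}$ blows up in
a time of order $T$. In that time a signal travels a distance of order $T^{1/3}$. Cutting
off the data at this distance does not prevent the blow-up, and it leaves a Sobolev norm
of order $T^{\frac n6-\frac2{p-1}}$.

The ingredients are classical. Comparison with an ordinary differential equation, for
data that are constant on a ball, goes back to Keller \cite{Keller}. The use of spatial
averages goes back to Glassey \cite{Glassey} and Kato \cite{Kato}, and rescaled blow-up
solutions appear in Lindblad and Sogge \cite{LS}. Positivity for radial waves far from
the origin was exploited by Rammaha \cite{Ram} and Takamura \cite{Tak}; the latter shows
that spread-out data blow up beyond the Strauss exponent. The closest counterpart of our
exponent is in D'Abbicco \cite[Theorem~3 and the comment after it]{DA}. There $1+4/n$ is
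identified as the threshold for the regular Euler-Poisson-Darboux equation with data small
only in $L^2$, the nonexistence coming from test functions and slowly decaying data. None
of these results is used in the proofs below.

In Section~\ref{S2} we choose the data and prove part (i) of Theorem~\ref{T1}.
Section~\ref{S3} does the same for Theorem~\ref{T2}, and Section~\ref{S4} proves part (ii)
of both theorems. Section~\ref{S5}, on which nothing else depends, shows that the solution
of part (ii) is the only bounded one.

\section{Finite lifespan. Proof of Theorem~\ref{T1}(i)}
\label{S2}

\begin{lemma}
\label{L}
For every $p>1$ there is $M=M(p)>0$ with the following property. Let $0\le t_0\le T/2$,
and let $H\in C^1[t_0,T)$ have a locally absolutely continuous derivative in $(t_0,T)$. If
$H(t_0)=0$ and $H''\ge t^{1-p}|H|^p$ almost everywhere, then
\[
H'(t_0)\le M\,T^{-2/(p-1)} .
\]
\end{lemma}

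\noindent{\bf Proof.} We may assume that $\beta:=H'(t_0)>0$. By convexity, $H'>0$ and
$H\ge0$. Multiplying $H''\ge T^{1-p}H^p$ by $2H'$ and integrating, we get
$(H')^2\ge\beta^2+\frac2{p+1}T^{1-p}H^{p+1}$. Therefore
\[
t-t_0\le\int_0^{H(t)}\Big(\beta^2+\frac{2}{p+1}T^{1-p}z^{p+1}\Big)^{-1/2}dz
\le C_p\Big(\frac T\beta\Big)^{\frac{p-1}{p+1}} .
\]
The last step is the substitution $z=(\beta^2T^{p-1})^{1/(p+1)}\zeta$, and
$C_p=\int_0^\infty(1+\frac2{p+1}\zeta^{p+1})^{-1/2}d\zeta$ is finite. Letting $t\to T$ and
using $T-t_0\ge T/2$, we obtain the claim with $M=(2C_p)^{(p+1)/(p-1)}$.
\hfill$\square$
\medskip

\noindent{\bf The data.} Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$
on $[0,3]$ and has support $[0,4]$. Put $N=n\sigma$ and $\kappa=(3/5)^na_0/\sup a\le1$.
For large $T$ define
\begin{equation}
\label{data}
R=N\phi(T),\qquad \delta=\frac{2M}{\kappa}\,T^{-2/(p-1)},\qquad
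\varphi_0=0,\qquad \varphi_1(x)=\delta\,\chi(|x|/R).
\end{equation}
If $R\ge1$, every derivative of $\chi(|x|/R)$ has $L^2$ norm $O(R^{n/2})$. Hence
\begin{equation}
\label{norm}
\|\varphi_1\|_{H^s}\le C\delta R^{n/2}=C'\,T^{\frac n6-\frac2{p-1}},
\end{equation}
with constants independent of $T$. The exponent is negative exactly when $p<1+12/n$. We
fix $T\ge2$ so large that (\ref{small}) holds and $R\ge\max\{1,R_A\}$.
\medskip

\noindent{\bf Proof of (i).} Suppose that $\psi$ is a solution on $(0,T)$ with finite
propagation speed. The function $u=t\psi$ satisfies
\begin{equation}
\label{u}
u_{tt}-t^{-4/3}Au=t^{1-p}|u|^p,\qquad u|_{t=0}=0,\qquad u_t|_{t=0}=\varphi_1 .
\end{equation}
Since $\sigma\phi(T)\le R$, the support of $u(\cdot,t)$ lies in the ball $B=\{|x|<5R\}$
for all $t<T$. Denote the weighted mean over $B$ by
\[
\langle f\rangle=\int_B af\,dx\Big/\int_B a\,dx,
\]
and let $H(t)=\langle u(\cdot,t)\rangle$. Because $aAu$ is a divergence with compact
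support in $B$, it drops out when we average (\ref{u}). Jensen's inequality then gives
\[
H''=t^{1-p}\langle|u|^p\rangle\ge t^{1-p}|H|^p .
\]
Moreover, $H(0)=0$ and, since $\varphi_1=\delta$ for $|x|\le3R$,
\[
H'(0)=\langle\varphi_1\rangle\ge\kappa\delta=2M\,T^{-2/(p-1)} .
\]
This contradicts Lemma~\ref{L}. \hfill$\square$

\section{Data at a regular time. Proof of Theorem~\ref{T2}(i)}
\label{S3}

We use the data (\ref{data}) with $\phi(t)=t^{1-k}/(1-k)$. The constant $N$ is now any
fixed number such that
\begin{equation}
\label{N}
N\ge\sigma,\qquad \nu(\nu-1)N^2\ge c\,n^2,\qquad\mbox{where}\quad
\nu=\frac{2-k}{2(1-k)}>1 .
\end{equation}
The second condition is needed only in Section~\ref{S4}. For $k=2/3$ we have $\nu=2$, so
the earlier choice $N=n\sigma$ satisfies (\ref{N}).

The exponent in (\ref{norm}) becomes $\frac{n(1-k)}2-\frac2{p-1}$. It is negative by
assumption, so $T$ can be fixed as before. The function $u=t\psi$ solves (\ref{u}) with
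$t^{-2k}$ in place of $t^{-4/3}$, and with the same data at $t=1$. Its support again lies
in $B$. Thus $H=\langle u\rangle$ satisfies $H''\ge t^{1-p}|H|^p$, $H(1)=0$ and
$H'(1)\ge2MT^{-2/(p-1)}$. This contradicts Lemma~\ref{L} with $t_0=1$. \hfill$\square$

\section{Solution up to the blow-up time. Proof of part (ii)}
\label{S4}

We treat both problems together: $t_0=0$, $k=2/3$, $\nu=2$ for (\ref{P0}), and $t_0=1$ for
(\ref{P1}). The solution will be spatially constant on a ball that contains the region
where $A\ne c\Delta$. Outside this ball it will be radial and will lie between $0$ and the
spatially constant solution. Constants in this section may depend on $T$.
\medskip

\noindent{\bf The spatially constant solution.} Let $y$ be the maximal continuous solution
of the Volterra equation
\[
y(t)=\delta\Big(1-\frac{t_0}{t}\Big)
+\int_{t_0}^t\Big(1-\frac{\eta}{t}\Big)\eta\,|y(\eta)|^p\,d\eta,
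\qquad t_0\le t<T_*,
\]
where $t_0/t$ is read as $0$ if $t_0=0$. The kernel is locally bounded, so $y$ exists, and
$y\ge0$. The function $h=ty$ satisfies $h''=t^{1-p}h^p$, $h(t_0)=0$ and $h'(t_0)=\delta$.
Since $\delta>MT^{-2/(p-1)}$, Lemma~\ref{L} gives $T_*<T$. As $h$ is increasing and cannot
be continued past $T_*$,
\begin{equation}
\label{y}
y(t)\to\infty\quad\mbox{as}\quad t\nearrow T_* .
\end{equation}
Because $A$ annihilates constants, $y(t)$ solves the differential equation for $\psi$.
\medskip

\noindent{\bf Reduction to one dimension.} Put
\[
r=|x|,\qquad \tau=\sqrt c\,\phi(t),\qquad \tau_0=\sqrt c\,\phi(t_0),\qquad
m=\frac{n-1}2,\qquad \omega=\tau^\nu r^m .
\]
For radial $\psi\ge0$ and $r>R$ the equation reads
\[
\psi_{\tau\tau}+\frac{2\nu}\tau\psi_\tau-\psi_{rr}-\frac{2m}r\psi_r=c^{-1}t^{2k}\psi^p .
\]
In terms of $w=\omega\psi$ this is
\begin{equation}
\label{w}
w_{\tau\tau}-w_{rr}=G(w):=\Big(\frac{\nu(\nu-1)}{\tau^2}-\frac{m(m-1)}{r^2}\Big)w
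+c^{-1}t^{2k}\omega\Big(\frac w\omega\Big)^p .
\end{equation}
Fix $T'\in(t_0,T_*)$ and consider the region
\[
D=\{(r,\tau)\,:\ \tau_0\le\tau\le\sqrt c\,\phi(T'),\ r\ge R+\tau\},
\]
which contains the backward characteristic triangle of each of its points. In $D$ we have
$\tau<\sqrt c\,R/N\le R\le r$. By (\ref{N}), the coefficient of $w$ in (\ref{w}) is
therefore nonnegative. Thus {\it $G$ is nondecreasing in $w\ge0$}, and $G(0)=0$.

The function $Y=\omega y$ solves (\ref{w}), with $Y=0$ and $Y_\tau\ge0$ at $\tau=\tau_0$.
It belongs to $C^2(D)$. (If $t_0=0$, then $Y=\tau^2r^my$ with $y'=O(t)$, and
$Y_{\tau\tau}=Y_{rr}+G(Y)$ is continuous up to $\tau=0$.) Since $y$ is bounded on
$[t_0,T']$, there is a constant $L$ such that
\begin{equation}
\label{Lip}
|G(w)-G(\tilde w)|\le\Big(\frac{\nu(\nu-1)}{\tau^2}+L\Big)|w-\tilde w|
\qquad\mbox{for}\quad 0\le w,\tilde w\le Y .
\end{equation}

\noindent{\bf Iteration.} Write $\chi_R(r)=\chi(r/R)$ and
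\[
I[f](r,\tau)=\frac12\int_{\tau_0}^\tau\int_{r-(\tau-\eta)}^{r+(\tau-\eta)}
f(\rho,\eta)\,d\rho\,d\eta .
\]
Define continuous functions on $D$ by $w_0=\chi_RY$ and
\begin{equation}
\label{it}
w_{j+1}=\frac12\int_{r-(\tau-\tau_0)}^{r+(\tau-\tau_0)}
\chi_R(\rho)Y_\tau(\rho,\tau_0)\,d\rho+I[G(w_j)] .
\end{equation}
By d'Alembert's formula, the right-hand side equals $Y$ when $\chi_R$ is replaced by $1$
and $w_j$ by $Y$. The monotonicity of $G$ now gives, by induction,
\begin{equation}
\label{trap}
0\le w_j\le Y,\qquad w_j=Y\ \mbox{ if } r\le3R-\tau,\qquad
w_j=0\ \mbox{ if } r\ge4R+\tau-\tau_0 .
\end{equation}
The same formula, applied to $w_0$, shows that $w_1-w_0=I[E]$, where
\[
E=G(w_0)-(\partial_\tau^2-\partial_r^2)w_0
=c^{-1}t^{2k}\omega y^p(\chi_R^p-\chi_R)+2\chi_R'Y_r+\chi_R''Y .
\]
This function is supported in $3R\le r\le4R$ and is $O(\tau^\nu)$. Hence
$|w_1-w_0|\le C\tau^{\nu+2}$. For $\lambda>0$ we have
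\[
\int_{\tau_0}^\tau(\tau-\eta)\Big(\frac{\nu(\nu-1)}{\eta^2}+L\Big)
\eta^{\nu+2}e^{\lambda\eta}\,d\eta\le\theta\,\tau^{\nu+2}e^{\lambda\tau},
\qquad \theta=\frac{\nu(\nu-1)}{(\nu+1)(\nu+2)}+\frac L{\lambda^2},
\]
and we choose $\lambda$ so large that $\theta<1$. Then (\ref{Lip}) yields
$|w_{j+1}-w_j|\le C\theta^j\tau^{\nu+2}e^{\lambda\tau}$ for all $j$.

So $w_j$ and $G(w_j)$ converge uniformly on $D$. The limit $w$ of the $w_j$ is a fixed
point of (\ref{it}) and satisfies (\ref{trap}). The difference $z=w-w_0$ is
$O(\tau^{\nu+2})$ and equals $I[G(w)-G(w_0)+E]$. By (\ref{Lip}), the argument of $I$ is
continuous and $O(\tau^\nu)$. Consequently $z\in C^1(D)$,
\begin{equation}
\label{z}
|z|+\tau|z_\tau|+\tau|z_r|\le C\tau^{\nu+2},\qquad
z=z_\tau=0\ \mbox{ at } \tau=\tau_0,
\end{equation}
and $w$ solves (\ref{w}) in the sense of distributions. The iterates do not depend on
$T'$, so $w$ is defined for all $t<T_*$.
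\medskip

\noindent{\bf Conclusion.} Set
\[
\psi=y(t)\quad\mbox{for } |x|\le2R,\qquad \psi=w/\omega\quad\mbox{for } |x|\ge2R .
\]
Since $\tau<R$, the two expressions agree near $|x|=2R$ by (\ref{trap}). Thus $\psi$ is a
nonnegative $C^1$ solution of the equation for $t_0<t<T_*$. It vanishes for
$|x|\ge4R+\sqrt c\,(\phi(t)-\phi(t_0))$, and the support of $\varphi_1$ is the ball
$|x|\le4R$. Hence $\psi$ has finite propagation speed and belongs to
$C(H^1)\cap C^1(L^2)$.

To check the initial conditions, write $\psi=\chi_Ry+\zeta$, where $\zeta=z/\omega$ for
$|x|\ge2R$ and $\zeta=0$ otherwise. If $t_0=1$, then (\ref{z}) gives $\psi=0$ and
$\psi_t=\delta\chi_R$ at $t=1$. If $t_0=0$, it gives
$|\zeta|+t|\zeta_t|+\tau|\nabla\zeta|\le C\tau^2$, because
$t\partial_t=\frac13\tau\partial_\tau$. In that case, as $t\to0^+$,
\[
t\psi\to0,\qquad t\nabla\psi\to0,\qquad
t\psi_t+\psi=\chi_Rh'+\zeta+t\zeta_t\to\delta\chi_R=\varphi_1 .
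\]
The convergence is uniform and the supports lie in $B$, so the limits in (\ref{P0}) hold.
Finally, by (\ref{y}),
\[
\int_{\R^n}a(x)\psi(x,t)\,dx\ge y(t)\int_{|x|\le2R}a(x)\,dx\longrightarrow\infty
\quad\mbox{as}\quad t\nearrow T_* .
\]
This completes the proofs of Theorems~\ref{T1} and~\ref{T2}. \hfill$\square$

\section{Uniqueness of the bounded solution}
\label{S5}

Part (i) needs no uniqueness, and we claim none among all $H^1$ solutions. The solution of
part (ii) is bounded on $\R^n\times(t_0,T')$ for each $T'<T_*$, and this property
determines it.

\begin{theorem}
Two bounded solutions $\psi,\tilde\psi\in C((t_0,T');H^1)\cap C^1((t_0,T');L^2)$ of
(\ref{P0}), or of (\ref{P1}), with the same data coincide.
\end{theorem}

\noindent{\bf Proof.} We work in $L^2(a\,dx)$, where $\Lambda=(1-A)^{1/2}$ is self-adjoint
with domain $H^1$. The function $v=t(\psi-\tilde\psi)$ satisfies
\[
v_{tt}+t^{-2k}\Lambda^2v=f:=t^{-2k}v+t(|\psi|^p-|\tilde\psi|^p),\qquad
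\|f\|\le Ct^{-2k}\|v\| .
\]
For ${\mathcal E}=\|\Lambda^{-1}v_t\|^2+t^{-2k}\|v\|^2$ we obtain
${\mathcal E}'\le2\|f\|\,\|\Lambda^{-1}v_t\|\le Ct^{-k}{\mathcal E}$. The initial
conditions give $\|v_t\|\to0$ and $\|v\|=o(t-t_0)$, so ${\mathcal E}\to0$ as $t\to t_0$.
Since $t^{-k}$ is integrable, Gronwall's inequality shows that ${\mathcal E}=0$.
\hfill$\square$

\end{document}
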